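\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[The Robin Laplacian on a parallelepiped]
{Faber--Krahn inequality for the Robin Laplacian\\ on a parallelepiped}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the cube is the unique minimizer of the first Robin eigenvalue among all parallelepipeds of given volume, in every dimension and for every positive boundary parameter. The inequality follows from a sharp lower bound for the eigenvalue in terms of the Gaussian measure of a second parallelepiped, which encodes the boundary conditions.
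\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
By the classical inequality of Faber and Krahn, the ball has the lowest Dirichlet ground state energy among all domains of given volume. When the competition is restricted to a class of polytopes, one expects the most symmetric member of the class to take the place of the ball. Steiner symmetrization confirms this for triangles and quadrilaterals \cite{PS}. It also covers parallelepipeds in any dimension, because successive symmetrizations along edges turn a parallelepiped into a rectangular box.

For Robin boundary conditions with a positive parameter, the optimality of the ball was established by Bossel \cite{B} in the plane and by Daners \cite{D} in general (see \cite{BFK} for a survey). The polytopal problem is harder here than in the Dirichlet case, since rearrangement may increase the energy of a function that does not vanish on the boundary. For \emph{rectangular} boxes the variables separate, and the optimality of the cube is due to Freitas and Kennedy \cite{FK} in the plane and to Keady and Wiwatanapataphee \cite{KW} in any dimension (see also Laugesen \cite{La}). The problem for planar polygons was solved very recently, in Ref.~\cite{Li} for Dirichlet conditions and in Ref.~\cite[Cor.~1.3]{GPS} for Robin conditions. The latter result includes parallelograms. In dimensions $n\geq 3$, however, the Robin problem has to our knowledge remained open for every affinely invariant class of polytopes.

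The purpose of this paper is to solve it for parallelepipeds, that is, for the centrally symmetric convex polytopes with the least possible number of facets. Up to translation, such a domain has the form
\begin{equation}\label{Omega}
\Omega=\{x\in\R^n\mid 0<\langle\nu_j,x\rangle<w_j,\ j=1,\ldots,n\},
\end{equation}
with linearly independent unit normals $\nu_1,\ldots,\nu_n$ and widths $w_1,\ldots,w_n>0$. For $\beta>0$, the lowest eigenvalue of the problem
\begin{subequations}
\begin{equation}\label{EP}
-\Delta u=\lambda u\quad\text{in }\Omega,\qquad \partial_\nu u+\beta u=0\quad\text{on }\partial\Omega
\end{equation}
(where $\partial_\nu$ is the outward normal derivative) is given by
\begin{equation}\label{Rayleigh}
\lambda_\beta(\Omega)=\inf_{0\neq u\in H^1(\Omega)}
\frac{\int_\Omega|\nabla u|^2+\beta\int_{\partial\Omega}u^2}{\int_\Omega u^2}.
\end{equation}
\end{subequations}
We show that at fixed volume it is smallest precisely for the cube, with no restriction on $n$, $\beta$ or the angles.

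Our approach is to pair $\Omega$ with a parallelepiped in momentum space,
\begin{equation}\label{Rbeta}
R_\beta=\{p\in\R^n\mid |\langle\nu_j,p\rangle|<\beta,\ j=1,\ldots,n\},
\end{equation}
and to prove that
\begin{equation}\label{intro-bound}
\lambda_\beta(\Omega)\geq T\log\int_{R_\beta}e^{-|p|^2/T}\dd p-c\log|\Omega|+nK .
\end{equation}
The constants $c$, $T$ and $K$ do not depend on $n$, and they are tuned so that equality holds for the unit cube. The Khatri--\v{S}id\'ak inequality \cite{Kh,S} then shows that the Gaussian integral is smallest when the normals are orthogonal.

The bound \eqref{intro-bound} is proved by slicing. Each step uses the vector field method of Hersch and Protter \cite{H,Pr}, and the induction follows the triangular pattern of Knothe's map \cite{Kn}. Bounds of this form with $T=c$ belong to the family of logarithmic Sobolev inequalities obtained by mass transport \cite{CE,MV}, but they are not sharp for the cube. The new ingredient is a one-dimensional inequality with $T>c$. It states that the quantization condition of the Robin interval is extremal among all its convex deformations. Pr\'ekopa's theorem \cite{P} guarantees that no other deformations occur in the induction.

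The paper is arranged as follows. Section~\ref{sec2} states the main result. Section~\ref{sec3} compares the Robin eigenvalue of an interval with a Gaussian integral, and Section~\ref{sec4} extends this comparison to convex deformations. The bound \eqref{intro-bound} is derived in Section~\ref{sec5} and applied in Section~\ref{sec6} to prove the optimality of the cube. Section~\ref{sec7} solves the more general problem in which each pair of opposite facets has its own boundary parameter. An elementary monotonicity computation is deferred to Appendix~\ref{appA}, and the classical facts that we need about Gaussian measures are collected in Appendix~\ref{appB}.

\section{Main result}\label{sec2}
On the cube $(-\frac12,\frac12)^n$ the ground state of Eq.~\eqref{EP} is $\cos(kx_1)\cdots\cos(kx_n)$. Its eigenvalue is $nk^2$, where $k\in(0,\pi)$ solves the one-particle Bethe equation
\begin{equation}\label{Bethe}
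k=2\arctan\Bigl(\frac{\beta}{k}\Bigr),\qquad\text{or equivalently}\qquad
\int_{-\beta}^{\beta}\frac{\dd s}{k^2+s^2}=1 .
\end{equation}

\begin{theorem}[Faber--Krahn Inequality]\label{FK:thm}
Let $n\geq2$ and $\beta>0$. If $\Omega\subset\R^n$ is a parallelepiped and $\Omega^*$ is a cube of the same volume, then
\begin{equation}
\lambda_\beta(\Omega)\geq\lambda_\beta(\Omega^*),
\end{equation}
with equality if and only if $\Omega$ is a cube.
\end{theorem}

Since $\lambda_\beta(t\Omega)=t^{-2}\lambda_{t\beta}(\Omega)$ for $t>0$, it is enough to consider domains of unit volume. In this normalization the proof provides a remainder term that is independent of the dimension. Let
\begin{equation}\label{constants}
\sigma_\beta=\frac{\sin k}{k},\qquad c=\frac{2k^2}{1+\sigma_\beta},
\end{equation}
and let $T>0$ be the solution of
\begin{equation}\label{T}
T=c\,\sigma_\beta\int_0^1e^{\beta^2(1-r^2)/T}\dd r .
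\end{equation}
(There is exactly one, because the right-hand side decreases from $+\infty$ to $c\sigma_\beta$ as $T$ runs through $(0,\infty)$.)

\begin{theorem}[Remainder]\label{remainder:thm}
If the parallelepiped $\Omega$ \eqref{Omega} has unit volume, then
\begin{equation}\label{remainder}
\lambda_\beta(\Omega)\geq nk^2+T\log\Bigl(1+\frac{c^2\sigma_\beta^2}{2T^2}\max_{i<j}\,\langle\nu_i,\nu_j\rangle^2\Bigr).
\end{equation}
\end{theorem}

Other geometric constraints reduce to that of fixed volume.

\begin{corollary}[Surface Area and Diameter]\label{other:cor}
For $n\geq2$ and $\beta>0$, the cube is the unique minimizer of $\lambda_\beta$ among parallelepipeds of given surface area, and also among those of given diameter.
\end{corollary}

\begin{remark}
We rely on the fact that the sections of $\Omega$ parallel to a facet are translates of each other. The corresponding problems for simplices, and for arbitrary polytopes with $2n$ facets, are not settled here.
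\end{remark}

\section{The interval}\label{sec3}
In this section we compare the Robin eigenvalue of an interval with the Gaussian integral
\begin{equation}
z_T(a):=\int_{-a}^{a}e^{-s^2/T}\dd s .
\end{equation}
Throughout Sections~\ref{sec3}--\ref{sec5}, $c$ and $\beta$ are \emph{arbitrary} positive numbers. The particular value of $c$ in Eq.~\eqref{constants} will only be chosen in Section~\ref{sec6}.

\subsection{Ground state energy}
For $E,a>0$, let
\begin{equation}\label{L}
L(E,a):=\int_{-a}^{a}\frac{\dd s}{E+s^2}=\frac{\varphi}{\sqrt E},\qquad
\varphi:=2\arctan\Bigl(\frac{a}{\sqrt E}\Bigr)\in(0,\pi).
\end{equation}
The function $\cos(\sqrt E\,y)$ is positive for $|y|\leq\frac12L(E,a)$ and satisfies the Robin condition with parameter $a$ at both endpoints. Moreover, $L(\cdot,a)$ is a decreasing bijection of $(0,\infty)$. The lowest Robin eigenvalue $\mu(w,a)$ of an interval of length $w$ is therefore determined by
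\begin{equation}\label{mu}
L\bigl(\mu(w,a),a\bigr)=w .
\end{equation}
We treat the volume constraint by means of the Lagrange multiplier $c$, and put
\begin{equation}\label{U}
U(a):=\min_{w>0}\bigl(\mu(w,a)+c\log w\bigr)=\min_{E>0}\bigl(E+c\log L(E,a)\bigr).
\end{equation}
For $0<\varphi<\pi$ we abbreviate
\begin{equation}\label{sigma-delta}
\sigma:=\frac{\sin\varphi}{\varphi}\in(0,1),\qquad \delta:=\sigma-\cos\varphi\in(0,2).
\end{equation}

\begin{lemma}\label{U:lem}
The minimum over $E$ in Eq.~\eqref{U} is attained at a unique point. This point is parametrized by
\begin{equation}\label{param}
E=\frac c2(1+\sigma),\qquad a=\sqrt E\,\tan\frac\varphi2 ,
\end{equation}
where $\varphi\mapsto a$ is an increasing diffeomorphism of $(0,\pi)$ onto $(0,\infty)$. Along this curve
\begin{equation}\label{U-prime}
aU'(a)=c\,\sigma
\qquad\text{and}\qquad
\eta:=-\frac{\dd\log\sigma}{\dd\log a}=\frac{2\delta(1+\sigma)}{2(1+\sigma)-\sigma\delta}>0 .
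\end{equation}
\end{lemma}

\begin{proof}
The integrand in Eq.~\eqref{L} is strictly log-convex in $E$. By H\"older's inequality, $E+c\log L(E,a)$ is thus strictly convex in $E$. Differentiation of Eq.~\eqref{L} gives
\begin{equation}\label{dL}
\partial_E\log L=-\frac{1+\sigma}{2E},\qquad a\,\partial_a\log L=\sigma .
\end{equation}
Hence for any pair $(E,a)$ of the form \eqref{param}, $E$ is a critical point and therefore the unique minimizer. Along the curve \eqref{param} one has
\[
\frac{\dd\log\sigma}{\dd\varphi}=-\frac{\delta}{\sin\varphi},\qquad
\frac{\dd\log a}{\dd\varphi}=\frac{2(1+\sigma)-\sigma\delta}{2(1+\sigma)\sin\varphi}>0,
\]
and $a$ tends to $0$ and to $\infty$ at the two ends. This proves the claim about $\varphi\mapsto a$ and the formula for $\eta$. Finally, $U'(a)=c\,\partial_a\log L$ at the minimizer.
\end{proof}

\subsection{Gaussian comparison}
Let $\sigma_\beta$ be the value of $\sigma$ at the point of the curve \eqref{param} where $a=\beta$. We define $T$ by Eq.~\eqref{T} and put
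\begin{equation}\label{K}
K:=U(\beta)-T\log z_T(\beta).
\end{equation}
Notice that Eq.~\eqref{T} can be rewritten as
\begin{equation}\label{T-alt}
\frac{\beta z_T'(\beta)}{z_T(\beta)}=\frac{c\,\sigma_\beta}{T}.
\end{equation}
It thus says that $\beta$ is a critical point of $U-T\log z_T$. This critical point turns out to be the global minimum.

\begin{proposition}[Gaussian Comparison]\label{interval:prp}
One has that $T>c$, and that
\begin{equation}\label{interval}
E+c\log L(E,a)\geq T\log z_T(a)+K\qquad\text{for all }E,a>0 .
\end{equation}
\end{proposition}

\subsection{Proof of Proposition \ref{interval:prp}}
We regard $\sigma$ and $\eta$ as functions of $a$ through Eq.~\eqref{param}, and consider
\[
D(a):=\frac{a\,e^{-a^2/T}}{c\,\sigma}-\frac{z_T(a)}{2T}.
\]
By Eq.~\eqref{U-prime},
\begin{equation}\label{G-prime}
a\frac{\dd}{\dd a}\bigl(U(a)-T\log z_T(a)\bigr)
=c\,\sigma-\frac{2Ta\,e^{-a^2/T}}{z_T(a)}
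=-\frac{2Tc\,\sigma}{z_T(a)}D(a).
\end{equation}
In particular $D(\beta)=0$, and clearly also $D(0+)=0$. A further differentiation yields
\[
D'(a)=e^{-a^2/T}\Bigl(\frac{1+\eta-2a^2/T}{c\,\sigma}-\frac1T\Bigr)
=\frac{(1+\eta)e^{-a^2/T}}{c\,\sigma}\Bigl(1-\frac cT\,\Theta\Bigr),
\]
where
\begin{equation}\label{Theta}
\Theta:=\frac{\sigma+2a^2/c}{1+\eta}=\frac{\sigma+(1+\sigma)\tan^2(\varphi/2)}{1+\eta}.
\end{equation}
According to Lemma~\ref{Theta:lem}, $\Theta$ is larger than $1$ and strictly increasing.

By Rolle's theorem, $D'$ vanishes at some $a_0\in(0,\beta)$. At that point $T=c\,\Theta$, so $T>c$. The monotonicity of $\Theta$ shows that $D'>0$ on $(0,a_0)$ and $D'<0$ on $(a_0,\infty)$. Hence $D>0$ on $(0,\beta)$ and $D<0$ on $(\beta,\infty)$. It follows from Eq.~\eqref{G-prime} that $U(a)-T\log z_T(a)\geq K$ for all $a>0$, which is Eq.~\eqref{interval}.

\section{Convex deformations}\label{sec4}
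In this section the parabola $E+s^2$ in the quantization condition \eqref{L}, \eqref{mu} is replaced by any function that is at least as convex.

\subsection{An inequality for strongly convex functions}
For a continuous positive function $V$ on a compact interval $[a,b]$ with $a<b$, we write
\begin{equation}
L(V):=\int_a^b\frac{\dd s}{V(s)},\qquad Z(V):=\int_a^be^{-V(s)/T}\dd s .
\end{equation}

\begin{proposition}[Convex Deformations]\label{convex:prp}
If $V(s)-s^2$ is convex on $[a,b]$, then
\begin{equation}\label{convex}
c\log L(V)\geq T\log Z(V)+K .
\end{equation}
\end{proposition}

By a \emph{centered parabola} we mean a function $E+(s-s_0)^2$ with $E>0$, restricted to a compact interval with midpoint $s_0$. For centered parabolas, Eq.~\eqref{convex} is the same as Eq.~\eqref{interval}. The general case is reduced to this one by a pointwise comparison.

\subsection{Proof of Proposition \ref{convex:prp}}
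The claim reads $Z(V)\leq\Phi(L(V))$, where $\Phi(\ell):=e^{-K/T}\ell^{c/T}$. Since $0<c/T<1$, the tangent $A\ell+B$ of $\Phi$ at $\ell=L(V)$ lies above $\Phi$, and $A,B>0$. Let
\[
g(t):=e^{-t/T}-\frac At\qquad(t>0).
\]
For any centered parabola $P$ on an interval $J$, Proposition~\ref{interval:prp} gives
\begin{equation}\label{gP}
\int_Jg(P(s))\,\dd s=Z(P)-AL(P)\leq B .
\end{equation}
It suffices to prove that
\begin{equation}\label{gV}
\int_a^bg(V(s))\,\dd s\leq B ,
\end{equation}
because then $Z(V)\leq AL(V)+B=\Phi(L(V))$.

If $g\leq0$ everywhere, Eq.~\eqref{gV} is trivial. Otherwise $g$ is positive exactly on an interval $(t_1,t_2)$ with $0<t_1<t_2<\infty$, since $te^{-t/T}$ first increases and then decreases. The function $t^2e^{-t/T}$ behaves in the same way, so
\[
g'(t)=t^{-2}\bigl(A-T^{-1}t^2e^{-t/T}\bigr)
\]
is first positive, then negative, and then positive again. On the last of these three intervals $g$ increases to $0$ and is thus negative. Consequently there is a $t_*\in(t_1,t_2)$ such that
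\begin{equation}\label{unimodal}
g\text{ is increasing on }(0,t_*],\qquad g_+:=\max(g,0)\text{ is nonincreasing on }[t_*,\infty).
\end{equation}

Next we construct points $s_1\leq s_2$ in $[a,b]$ such that the polynomial
\[
P(s):=t_*+(s-s_1)(s-s_2)
\]
is positive on $\R$ and satisfies
\begin{equation}\label{sandwich}
V\leq P\leq t_*\ \text{ on }(s_1,s_2),\qquad t_*\leq P\leq V\ \text{ on }[a,b]\setminus[s_1,s_2].
\end{equation}

\emph{Case $\min V\geq t_*$.} Let $s_1=s_2$ be the point where $V$ is minimal. The function $V(s)-(s-s_1)^2$ is convex, and its derivatives at $s_1$ in the directions pointing into $[a,b]$ are nonnegative. Hence $V(s)\geq V(s_1)+(s-s_1)^2\geq P(s)$ on $[a,b]$.

\emph{Case $\min V<t_*$.} Let $[s_1,s_2]$ be the set where $V\leq t_*$, so $s_1<s_2$. The convex function $V-P$ is nonpositive at $s_1$ and $s_2$, and therefore in between. As $P$ takes its minimum in $(s_1,s_2)$, this also shows that $P>0$. If $s_2<b$, then $V(s_2)=t_*=P(s_2)$, and convexity forces $V-P\geq0$ on $[s_2,b]$. The same argument applies on $[a,s_1]$ if $a<s_1$.

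In both cases the restriction of $P$ to $J:=\{s\in\R\mid P(s)\leq t_2\}$ is a centered parabola. From Eqs.~\eqref{unimodal} and \eqref{sandwich} we obtain
\[
\int_a^bg(V)\,\dd s\leq\int_{s_1}^{s_2}g(P)\,\dd s+\int_{\R\setminus[s_1,s_2]}g_+(P)\,\dd s=\int_Jg(P)\,\dd s ,
\]
so Eq.~\eqref{gV} follows from Eq.~\eqref{gP}.

\section{Gaussian lower bound}\label{sec5}
In this section the bound \eqref{intro-bound} is derived by induction on the dimension. The induction requires a separate real boundary parameter on each facet.

\subsection{Boundary conditions in momentum space}
Let $\Gamma_j^-$ and $\Gamma_j^+$ be the facets of $\Omega$ \eqref{Omega} on which $\langle\nu_j,x\rangle$ equals $0$ and $w_j$, respectively. Given real numbers $a_j<b_j$, we associate with the parallelepiped
\begin{subequations}
\begin{equation}\label{R}
R=\{p\in\R^n\mid a_j<\langle\nu_j,p\rangle<b_j,\ j=1,\ldots,n\}
\end{equation}
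the quadratic form
\begin{equation}\label{Q}
Q_{\Omega,R}(u):=\int_\Omega|\nabla u|^2+\sum_{1\leq j\leq n}\Bigl(b_j\int_{\Gamma_j^+}u^2-a_j\int_{\Gamma_j^-}u^2\Bigr).
\end{equation}
\end{subequations}
Its infimum over real $u\in H^1(\Omega)$ with $\int_\Omega u^2=1$ is denoted by $\lambda(\Omega,R)$. This number is invariant under translations of $\Omega$, and $\lambda(\Omega,R_\beta)=\lambda_\beta(\Omega)$.

\subsection{Slicing}
We choose orthonormal coordinates $x=(x',y)\in\R^{n-1}\times\R$ in which $\nu_n=(0,1)$. For $j<n$ we write $\nu_j=(r_j\nu_j',t_j)$, with $r_j=(1-t_j^2)^{1/2}>0$ and $|\nu_j'|=1$. The sections
\[
\Omega_y:=\{x'\mid(x',y)\in\Omega\}\qquad(0<y<w_n)
\]
are translates of a single parallelepiped $\Omega'$ with normals $\nu_1',\ldots,\nu_{n-1}'$, and $|\Omega|=w_n|\Omega'|$. The corresponding sections in momentum space are
\begin{equation}\label{Rs}
R(s):=\Bigl\{p'\in\R^{n-1}\Bigm|\frac{a_j-t_js}{r_j}<\langle\nu_j',p'\rangle<\frac{b_j-t_js}{r_j},\ j=1,\ldots,n-1\Bigr\}.
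\end{equation}
When $n=1$, both $\Omega'$ and $R(s)$ are understood to be a point of measure one, and $\lambda(\Omega',R(s))=0$.

\begin{proposition}[Slicing]\label{slicing:prp}
Let $F$ be a smooth concave function such that $\lambda(\Omega',R(s))\geq F(s)$ for $a_n\leq s\leq b_n$. Then
\begin{equation}\label{slicing}
\lambda(\Omega,R)\geq T\log\int_{a_n}^{b_n}e^{(F(s)-s^2)/T}\dd s-c\log w_n+K .
\end{equation}
\end{proposition}

Before proving this proposition, we draw its main consequence.

\begin{theorem}[Gaussian Lower Bound]\label{Gauss:thm}
For $n\geq1$ and any $\Omega$ \eqref{Omega} and $R$ \eqref{R},
\begin{equation}\label{Gauss}
\lambda(\Omega,R)\geq T\log\int_Re^{-|p|^2/T}\dd p-c\log|\Omega|+nK .
\end{equation}
\end{theorem}

\begin{proof}
In dimension zero both sides vanish. If the bound holds in dimension $n-1$, then $\lambda(\Omega',R(s))\geq F(s)$ with
\[
F(s):=T\log\int_{R(s)}e^{-|p'|^2/T}\dd p'-c\log|\Omega'|+(n-1)K .
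\]
This function is smooth, because $R(s)$ is the translate of $R(0)$ by $s$ times a fixed vector. It is concave by Pr\'ekopa's Theorem~\ref{Prekopa:thm}, because the set $\{(p',s)\mid p'\in R(s)\}$ is convex. Substitution of $F$ in Eq.~\eqref{slicing} gives Eq.~\eqref{Gauss} by Fubini's theorem.
\end{proof}

\subsection{Proof of Proposition \ref{slicing:prp}}
Consider $V(s):=E+s^2-F(s)$ on $[a_n,b_n]$, for the values $E\in\R$ such that $\min V>0$. The integral $L(V)$ is continuous in $E$ and tends to $0$ as $E\to\infty$. It tends to $\infty$ as $\min V\downarrow0$, since $V$ is Lipschitz continuous. We may therefore fix $E$ such that
\begin{equation}\label{deformed}
\int_{a_n}^{b_n}\frac{\dd s}{E+s^2-F(s)}=w_n .
\end{equation}
Let $s(y)$ be the inverse of the function $s\mapsto\int_{a_n}^sV(t)^{-1}\dd t$. It solves the Riccati-type boundary value problem
\begin{equation}\label{Riccati}
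\dot s-s^2+F(s)=E,\qquad s(0)=a_n,\qquad s(w_n)=b_n ,
\end{equation}
where the dot denotes differentiation with respect to $y$.

For real $u\in C^\infty(\overline\Omega)$, the inequality $(\partial_yu+su)^2\geq0$ can be written as
\begin{equation}\label{square}
(\partial_yu)^2\geq(\dot s-s^2)u^2-\partial_y(su^2).
\end{equation}
By the divergence theorem,
\[
\int_\Omega\partial_y(su^2)=b_n\int_{\Gamma_n^+}u^2-a_n\int_{\Gamma_n^-}u^2
+\sum_{j<n}t_j\Bigl(\int_{\Gamma_j^+}su^2-\int_{\Gamma_j^-}su^2\Bigr).
\]
When Eq.~\eqref{square} is inserted in Eq.~\eqref{Q}, the terms on $\Gamma_n^\pm$ thus cancel, and we find that
\begin{multline*}
Q_{\Omega,R}(u)\geq\int_\Omega\bigl(|\nabla_{x'}u|^2+(\dot s-s^2)u^2\bigr)\\
+\sum_{j<n}\Bigl(\int_{\Gamma_j^+}(b_j-t_js)u^2-\int_{\Gamma_j^-}(a_j-t_js)u^2\Bigr).
\end{multline*}
For $j<n$, the surface measure on $\Gamma_j^\pm$ equals $r_j^{-1}\dd y$ times the surface measure on the corresponding facet of $\Omega_y$. In view of Eq.~\eqref{Rs}, the last inequality therefore reads
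\begin{align*}
Q_{\Omega,R}(u)&\geq\int_0^{w_n}\Bigl(Q_{\Omega_y,R(s(y))}\bigl(u(\cdot,y)\bigr)+(\dot s-s^2)\int_{\Omega_y}u^2\Bigr)\dd y\\
&\geq\int_0^{w_n}\bigl(F(s)+\dot s-s^2\bigr)\Bigl(\int_{\Omega_y}u^2\Bigr)\dd y=E\int_\Omega u^2 .
\end{align*}
The form $Q_{\Omega,R}$ is continuous on $H^1(\Omega)$, where $C^\infty(\overline\Omega)$ is dense. Hence $\lambda(\Omega,R)\geq E$.

Finally, $V(s)-s^2=E-F(s)$ is convex. Proposition~\ref{convex:prp} and Eq.~\eqref{deformed} thus give
\[
c\log w_n\geq-E+T\log\int_{a_n}^{b_n}e^{(F(s)-s^2)/T}\dd s+K ,
\]
and Eq.~\eqref{slicing} follows.

\section{Optimality of the cube}\label{sec6}
In this section we prove the statements of Section~\ref{sec2}. We now choose $c$ as in Eq.~\eqref{constants}. By Eq.~\eqref{Bethe}, the point $\varphi=k$ of the curve \eqref{param} then has $E=k^2$ and $a=\beta$. The constants $\sigma_\beta$ and $T$ of Section~\ref{sec3} therefore agree with those of Section~\ref{sec2}. Since $L(k^2,\beta)=1$, Lemma~\ref{U:lem} also shows that
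\begin{equation}\label{box}
\mu(w,\beta)+c\log w\geq U(\beta)=k^2,\qquad\text{with equality only for }w=1 .
\end{equation}

\subsection{Proof of Theorem \ref{remainder:thm}}
Let $\gamma_T$ be the Gaussian probability measure with density proportional to $e^{-|p|^2/T}$, and let $S_j$ be the slab $|\langle\nu_j,p\rangle|<\beta$. Then $R_\beta=S_1\cap\cdots\cap S_n$ and $\gamma_T(S_j)=z_T(\beta)/\sqrt{\pi T}$. Because $K=k^2-T\log z_T(\beta)$, Theorem~\ref{Gauss:thm} states for $|\Omega|=1$ that
\begin{equation}\label{ratio}
\lambda_\beta(\Omega)\geq nk^2+T\log\frac{\gamma_T(S_1\cap\cdots\cap S_n)}{\gamma_T(S_1)\cdots\gamma_T(S_n)} .
\end{equation}
Fix $i<j$. The indicator function of an intersection of centered slabs is even and log-concave, so Lemma~\ref{Sidak:lem} allows us to remove the slabs other than $S_i$ and $S_j$ one at a time. The quotient in Eq.~\eqref{ratio} is thus at least
\[
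\frac{\gamma_T(S_i\cap S_j)}{\gamma_T(S_i)\gamma_T(S_j)}\geq1+\frac12\Bigl(\frac{c\,\sigma_\beta}{T}\Bigr)^2\langle\nu_i,\nu_j\rangle^2 ,
\]
where we have used Lemma~\ref{Mehler:lem} and Eq.~\eqref{T-alt}.

\subsection{Proof of Theorem \ref{FK:thm}}
By scaling we may assume that $|\Omega|=1$. Theorem~\ref{remainder:thm} gives $\lambda_\beta(\Omega)\geq nk^2$, with strict inequality unless $\Omega$ is a rectangular box. For a box one has $w_1\cdots w_n=1$, and separation of variables yields
\[
\lambda_\beta(\Omega)=\sum_{1\leq j\leq n}\mu(w_j,\beta)=\sum_{1\leq j\leq n}\bigl(\mu(w_j,\beta)+c\log w_j\bigr).
\]
By Eq.~\eqref{box}, this equals $nk^2$ only if $w_1=\cdots=w_n=1$.

\subsection{Proof of Corollary \ref{other:cor}}
Let $v_1,\ldots,v_n$ be the edge vectors of $\Omega$. Hadamard's inequality gives $w_1\cdots w_n\leq|\Omega|\leq|v_1|\cdots|v_n|$. The squared lengths of the diagonals $\pm v_1\pm\cdots\pm v_n$ have average $\sum_j|v_j|^2$. By the inequality of the arithmetic and geometric means,
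\[
|\partial\Omega|=2|\Omega|\sum_jw_j^{-1}\geq2n|\Omega|^{1-1/n},\qquad
(\operatorname{diam}\Omega)^2\geq\sum_j|v_j|^2\geq n|\Omega|^{2/n}.
\]
A cube with the same surface area or the same diameter as $\Omega$ is thus at least as large as $\Omega^*$. Since $\mu(w,\beta)$ decreases with $w$, the corollary follows from Theorem~\ref{FK:thm}.

\section{Unequal boundary parameters}\label{sec7}
In this section each pair of opposite facets $\Gamma_j^\pm$ carries its own Robin parameter $\beta_j>0$. We write $\lambda_{\beta_1,\ldots,\beta_n}(\Omega)$ for the lowest eigenvalue. It equals $\lambda(\Omega,R)$ with $b_j=-a_j=\beta_j$.

Let $w(c,\beta)$ denote the unique minimizer of $\mu(w,\beta)+c\log w$. By Eq.~\eqref{dL} it is given by $L(E,\beta)$, where $E$ solves $c=2E/(1+\sigma)$. For fixed $\beta$ the right-hand side of this equation lies between $E$ and $2E$, and it increases strictly with $E$ by the strict convexity of $\log L$. Hence $c\mapsto w(c,\beta)$ is a decreasing bijection of $(0,\infty)$.

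\begin{theorem}[Optimal Box]\label{unequal:thm}
Let $\beta_1,\ldots,\beta_n>0$ and $v>0$, and let $c$ be the solution of $w(c,\beta_1)\cdots w(c,\beta_n)=v$. Among all parallelepipeds \eqref{Omega} of volume $v$, the eigenvalue $\lambda_{\beta_1,\ldots,\beta_n}(\Omega)$ is minimal precisely for the rectangular boxes with $w_j=w(c,\beta_j)$, $j=1,\ldots,n$.
\end{theorem}

\begin{proof}
Let $T_j$ and $K_j$ be the constants of Section~\ref{sec3} belonging to $(c,\beta_j)$. We number the facets such that $T_1\geq\cdots\geq T_n$. We then choose an orthonormal basis $e_1,\ldots,e_n$ with $\nu_j\in\operatorname{span}(e_j,\ldots,e_n)$ and $\langle\nu_j,e_j\rangle>0$. For fixed $p_{j+1},\ldots,p_n$, the condition $|\langle\nu_j,p\rangle|<\beta_j$ confines $p_j$ to an interval $I_j$. Its length is constant and its midpoint is linear in $p_{j+1},\ldots,p_n$. Starting from $F_0:=0$, we define
\begin{equation}\label{Fj}
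F_j(p_{j+1},\ldots,p_n):=T_j\log\int_{I_j}\exp\Bigl(\frac{F_{j-1}(p_j,\ldots,p_n)-p_j^2}{T_j}\Bigr)\dd p_j .
\end{equation}
These functions are smooth and even, and they are concave by Theorem~\ref{Prekopa:thm}.

Let $\Omega^{(j)}$ be a section of $\Omega$ at fixed $x_{j+1},\ldots,x_n$. For fixed $p_{j+1},\ldots,p_n$, let $R^{(j)}$ be the set of $(p_1,\ldots,p_j)$ such that $|\langle\nu_i,p\rangle|<\beta_i$ for all $i\leq j$. Applying Proposition~\ref{slicing:prp} with the constants $c,T_j,K_j$ at the $j$th step, we obtain inductively that
\[
\lambda(\Omega^{(j)},R^{(j)})\geq F_j(p_{j+1},\ldots,p_n)-c\log|\Omega^{(j)}|+K_1+\cdots+K_j .
\]
In particular,
\begin{equation}\label{multi}
\lambda_{\beta_1,\ldots,\beta_n}(\Omega)+c\log v\geq F_n+K_1+\cdots+K_n .
\end{equation}

To estimate the number $F_n$, we put $M_T(G):=T\log\int e^{G/T}\dd\gamma_T$ for an even concave function $G$ on $\R^m$. If $T\leq T'$, then
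\begin{equation}\label{M-monotone}
M_T(G)\geq T'\log\int e^{G/T'}\dd\gamma_T\geq M_{T'}(G).
\end{equation}
The first step is Jensen's inequality. The second holds because $G$ is nonincreasing along rays from the origin and $\gamma_{T'}$ is a dilate of $\gamma_T$.

Next, let $S_j$ be the slab $|\langle\nu_j,p\rangle|<\beta_j$ in $\operatorname{span}(e_j,\ldots,e_n)$. Eq.~\eqref{Fj} and Lemma~\ref{Sidak:lem} give
\begin{equation}\label{step}
M_{T_j}(F_j)=T_j\log\Bigl(\sqrt{\pi T_j}\int_{S_j}e^{F_{j-1}/T_j}\dd\gamma_{T_j}\Bigr)
\geq T_j\log z_{T_j}(\beta_j)+M_{T_j}(F_{j-1}).
\end{equation}
We start from $M_{T_n}(F_n)=F_n$ and use Eqs.~\eqref{step} and \eqref{M-monotone} alternately for $j=n,\ldots,1$. Since $M_{T_1}(F_0)=0$, this yields $F_n\geq\sum_jT_j\log z_{T_j}(\beta_j)$. By Eqs.~\eqref{multi} and \eqref{K}, it follows that
\begin{equation}\label{final}
\lambda_{\beta_1,\ldots,\beta_n}(\Omega)+c\log v\geq U(\beta_1)+\cdots+U(\beta_n).
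\end{equation}
For a rectangular box the left-hand side equals $\sum_j(\mu(w_j,\beta_j)+c\log w_j)$. Among boxes, equality therefore holds exactly when $w_j=w(c,\beta_j)$ for all $j$.

It remains to show that Eq.~\eqref{final} is strict if $\langle\nu_i,\nu_j\rangle\neq0$ for some $i<j$. If each integral in Eq.~\eqref{Fj} is bounded by the length of the interval times the supremum of the integrand, one finds that
\[
F_{j-1}(q)\leq C-\inf\{|p'|^2\mid p'\in R^{(j-1)}\}\qquad\bigl(q=(p_j,\ldots,p_n)\bigr),
\]
with $C$ independent of $q$. Every $p'\in R^{(j-1)}$ satisfies $|p'|\geq|\langle\nu_i,(0,q)\rangle|-\beta_i$. Hence $F_{j-1}(q+t\nu_j)\to-\infty$ as $|t|\to\infty$, for each $q$. The inequality \eqref{step} is then strict by the last assertion of Lemma~\ref{Sidak:lem}.
\end{proof}

\appendix

\section{Monotonicity of $\Theta$}\label{appA}
This appendix supplies the computation used in the proof of Proposition~\ref{interval:prp}.

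\begin{lemma}\label{Theta:lem}
The function $\Theta$ \eqref{Theta} is larger than $1$ and strictly increasing for $0<\varphi<\pi$.
\end{lemma}

\begin{proof}
Let $\kappa:=\cos\varphi=\sigma-\delta$. From $\tan^2(\varphi/2)=(1-\kappa)/(1+\kappa)$ and Eq.~\eqref{U-prime} we get
\[
\Theta=\frac{1+\sigma+\delta}{1+\sigma-\delta}\cdot\frac{2(1+\sigma)-\sigma\delta}{2(1+\sigma)+(2+\sigma)\delta}.
\]
The product of the two numerators exceeds that of the two denominators by $2\delta(1-\sigma^2+\delta)$. Hence
\begin{equation}\label{Theta-factor}
\Theta=1+\frac{2\delta}{1+\kappa}\cdot\frac XY,\qquad
X:=1-\sigma^2+\delta>0,\quad Y:=2(1+\sigma)+(2+\sigma)\delta>0 .
\end{equation}
In particular $\Theta>1$. The factor
\[
\frac{\delta}{1+\kappa}=\frac1{1+\cos\varphi}+\frac{\tan(\varphi/2)}{\varphi}-1
\]
is strictly increasing in $\varphi$. Both $\sigma$ and $\kappa$ decrease with $\varphi$, so it now suffices to check that $X/Y$ has negative partial derivatives as a function of $(\sigma,\kappa)$. Indeed,
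\begin{align*}
Y^2\,\partial_\kappa(X/Y)&=(2+\sigma)X-Y=-\sigma(1+\sigma)^2<0,\\
Y^2\,\partial_\sigma(X/Y)&=(1-2\sigma)Y-(4+2\sigma-\kappa)X\leq2X-3X<0 .
\end{align*}
In the second line we have used that $(1-2\sigma)(1+\sigma)\leq1-\sigma^2$ and that $(1-2\sigma)(2+\sigma)\leq2$.
\end{proof}

\section{Gaussian measure of slabs}\label{appB}
This appendix recalls the classical results used in Sections~\ref{sec5}--\ref{sec7}. As before, $\gamma_T$ denotes the probability measure on $\R^m$ with density $(\pi T)^{-m/2}e^{-|p|^2/T}$.

\begin{theorem}[\cite{P}]\label{Prekopa:thm}
If $f:\R^m\times\R^l\to[0,\infty)$ is log-concave and $f(\cdot,q)$ is integrable for every $q$, then $q\mapsto\int_{\R^m}f(p,q)\,\dd p$ is log-concave.
\end{theorem}

\begin{lemma}[\cite{Kh,S}]\label{Sidak:lem}
Let $f:\R^m\to[0,\infty)$ be even and log-concave, and let $S=\{p\mid|\langle\nu,p\rangle|<\beta\}$ with $|\nu|=1$ and $\beta>0$. Then
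\[
\int_Sf\,\dd\gamma_T\geq\gamma_T(S)\int f\,\dd\gamma_T .
\]
The inequality is strict if $f$ is positive and $f(q+t\nu)\to0$ as $|t|\to\infty$ for every $q$.
\end{lemma}

\begin{proof}
Notice that $f\leq f(0)$. The function $\psi(t):=\int_{\nu^\perp}f(q+t\nu)\,\dd\gamma_T(q)$ is even, and it is log-concave by Theorem~\ref{Prekopa:thm}. It is therefore nonincreasing in $|t|$. The difference between the two sides of the inequality equals
\[
\int_\R\bigl(\mathbf 1_{|t|<\beta}-\gamma_T(S)\bigr)\bigl(\psi(t)-\psi(\beta)\bigr)\,\dd\gamma_T(t),
\]
and this integrand is nonnegative. Under the additional hypotheses $\psi(\beta)>0$, while $\psi(t)\to0$ by dominated convergence. The integrand is then positive for large $|t|$.
\end{proof}

\begin{lemma}\label{Mehler:lem}
If $S$ and $\tilde S$ are centered slabs of half-width $\beta$ with linearly independent unit normals $\nu$ and $\tilde\nu$, then
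\[
\frac{\gamma_T(S\cap\tilde S)}{\gamma_T(S)\gamma_T(\tilde S)}\geq
1+\frac12\Bigl(\frac{\beta z_T'(\beta)}{z_T(\beta)}\Bigr)^2\langle\nu,\tilde\nu\rangle^2 .
\]
\end{lemma}

\begin{proof}
Let $\phi$ be the standard normal density and let $r:=\beta\sqrt{2/T}$. Denote by $h_l$ the coefficients of the indicator function of $(-r,r)$ in the basis of Hermite polynomials that is orthonormal with respect to $\phi$. Mehler's formula gives
\[
\gamma_T(S\cap\tilde S)=\sum_{l\geq0}h_l^2\langle\nu,\tilde\nu\rangle^l .
\]
The odd coefficients vanish, so the sum is at least $h_0^2+h_2^2\langle\nu,\tilde\nu\rangle^2$. Here $h_0=\gamma_T(S)=\gamma_T(\tilde S)$ and
\[
h_2=\frac1{\sqrt2}\int_{-r}^r(t^2-1)\phi(t)\,\dd t=-\sqrt2\,r\phi(r).
\]
The lemma follows because $2r\phi(r)/h_0=\beta z_T'(\beta)/z_T(\beta)$.
\end{proof}

\end{document}
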